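\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
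\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\stE}{\mathscr{E}}
\newcommand{\stU}{\mathscr{U}}
\newcommand{\stV}{\mathscr{V}}
\newcommand{\stW}{\mathscr{W}}
\newcommand{\stX}{\mathscr{X}}
\newcommand{\stY}{\mathscr{Y}}
\newcommand{\stZ}{\mathscr{Z}}
\newcommand{\gitq}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Coh}{Coh}

\begin{document}

\title[Luna's fundamental lemma]{Luna's fundamental lemma for arbitrary good moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which quasi-separated morphisms, locally of finite presentation,
to a stack with a good moduli space are pulled back from the moduli space. The
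source is not assumed to have a moduli space, and there are no further
assumptions on the diagonal, the stabilizers or the finiteness of the target.
This strengthens Rydh's version of Luna's fundamental lemma. We deduce that
every good moduli space is a morphism of effective descent for quasi-separated
algebraic spaces locally of finite presentation.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a linearly reductive group $G$ acts on an affine variety $V$.
Which equivariant morphisms $V'\to V$ are pulled back from $V\gitq G$? For
\'etale morphisms with $V'$ affine, Luna's fundamental lemma~\cite{Lun73}
gives an answer in terms of closed orbits and their stabilizers.

The same question can be asked for any good moduli space in place of
$[V/G]\to V\gitq G$. Luna's answer has been extended to \'etale morphisms of
stacks by Alper~\cite[Thm.~6.10]{Alp10} and
Alper--Hall--Rydh~\cite[Thm.~3.14]{AHR25}, to regular immersions by
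Edidin~\cite{Edi16}, and to general equivariant morphisms for diagonalizable
groups by Abramovich--Temkin~\cite{AT18}. For morphisms that are not \'etale,
the most general statement that we know of is Rydh's~\cite[Thm.~A]{Ryd20}. It
applies when both source and target are already known to have good moduli
spaces, and both moduli maps have affine diagonal.

In this article we remove the assumptions on the diagonals as well as the
assumption that the source has a good moduli space. The existence of the latter
becomes part of the conclusion.

\subsection*{Strong morphisms}
Let $\pi\colon\stY\to Y$ be a good moduli space. For $T\to Y$ we write
$\stY_T=\stY\times_Y T$. A geometric point $y\colon\Spec k\to\stY$ is
\emph{special} if it defines the unique closed point of the fiber $\stY_k$. A
morphism of algebraic stacks $f\colon\stX\to\stY$ is \emph{strong} if
$\stX\cong\stY_X$ over $\stY$ for some algebraic space $X$ over $Y$. In that
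case $X$ is the good moduli space of $\stX$, so the terminology agrees
with~\cite{Ryd20}.

For a geometric point $x$ of $\stX$, let $G_x$ be its stabilizer group scheme.
The vector spaces
\[
H^i(f,x):=H^i(\mathbf{L}x^*\LL_f)
\]
obtained from the cotangent complex are representations of $G_x$.

\begin{definition*}
The morphism $f$ is \emph{infinitesimally strong at $x$} if $G_x\to G_{f(x)}$
is an isomorphism and $G_x$ acts trivially on $H^0(f,x)$ and $H^{-1}(f,x)$.
\end{definition*}

Our main result is the following.

\begin{theoremalpha}\label{T:MAIN}
Let $\pi\colon\stY\to Y$ be a good moduli space and let $f\colon\stX\to\stY$ be
a quasi-separated morphism of algebraic stacks, locally of finite presentation.
Then $f$ is strong if and only if
\begin{enumerate}[\upshape(i)]
\item $f$ is representable;
\item for every geometric point $\Spec k\to Y$, the closure of each $k$-point
of $\stX_k$ contains exactly one point above the closed point of $\stY_k$; and
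\item $f$ is infinitesimally strong at every geometric point above a special
point of $\stY$.
\end{enumerate}
If $f$ is separated, then ``exactly one'' can be replaced with ``at least one''
in \textup{(ii)}. If $f$ is flat, then the condition on $H^{-1}$ can be omitted
from \textup{(iii)}.
\end{theoremalpha}

The stack $\stY$ may have non-separated diagonal, or non-affine stabilizers as
does the stack of smooth curves of genus one over $\ZZ[1/6]$. It need not be
noetherian or of finite type over $Y$. Already for $\stY=[V/G]$, the theorem
applies to morphisms, such as projective families, whose source is not known in
advance to have a good quotient.

We derive Theorem~\ref{T:MAIN} from a structure theorem in which neither (ii)
nor (iii) is assumed. Let $\stX_y$ denote the fiber of $f$ over a geometric
point~$y$.

\begin{theoremalpha}\label{T:STRUCTURE}
Let $\pi\colon\stY\to Y$ be a good moduli space and let $f\colon\stX\to\stY$ be
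representable, quasi-separated and locally of finite presentation. There is a
canonical algebraic space $X^\circ$, locally of finite presentation over $Y$,
and an \'etale $\stY$-morphism
\[
e\colon \stY\times_Y X^\circ\to\stX
\]
with the following property. For every special geometric point
$y\colon\Spec k\to\stY$, the map $e$ identifies the $k$-points of $X^\circ$
above $\pi(y)$ with the $k$-points of $\stX_y$ at which $f$ is infinitesimally
strong. If $f$ is separated, then $e$ is an open immersion.
\end{theoremalpha}

When the source does have a good moduli space, the criterion involves only one
point at a time, and we can also say what happens without representability.

\begin{theoremalpha}\label{T:POINTWISE}
Let $f\colon\stX\to\stY$ be a morphism of algebraic stacks with good moduli
spaces $\pi_X\colon\stX\to X$ and $\pi_Y\colon\stY\to Y$. Assume that $f$ is
locally of finite presentation, or that $\pi_X$ is of finite presentation and
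$\pi_Y$ is of finite type. For a special geometric point $x$ of $\stX$, the
following are equivalent.
\begin{enumerate}[\upshape(a)]
\item The point $f(x)$ is special and $f$ is infinitesimally strong at $x$.
\item The map $\rho\colon\stX\to\stY\times_Y X$ is injective on $G_x$ and is an
\'etale gerbe over an open neighborhood of $\pi_X(x)$.
\end{enumerate}
In particular, $f$ is strong if and only if it is representable and
\textup{(a)} holds at every special point of $\stX$.
\end{theoremalpha}

Theorem~\ref{T:POINTWISE} contains the criteria of \cite[Thms.~A and
4.2]{Ryd20}. Indeed, when the diagonals are affine, the conditions there imply
representability and (a) by \cite[Lems.~2.5 and 3.2]{Ryd20}, and in the
noetherian case the moduli maps are of finite type by \cite[Thm.~A.1]{AHR20}.
The results on the descent of properties of strong morphisms in
\cite[Props.~4.3, 5.1 and 6.1]{Ryd20} make no use of the diagonals. Thus, if
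$f$ in Theorem~\ref{T:MAIN} is strong and flat, smooth, \'etale, lci, proper or
an immersion, then so is $X\to Y$.

\subsection*{Applications to descent}

\begin{corollaryalpha}\label{C:DESCENT}
Every good moduli space $\pi\colon\stY\to Y$ is a morphism of effective descent
for representable, quasi-separated morphisms that are locally of finite
presentation.
\end{corollaryalpha}

For separated \'etale morphisms of locally noetherian stacks, an effectivity
result of this kind is due to Alper~\cite[Prop.~5.5]{Alp12}.

\begin{corollaryalpha}\label{C:MAPS}
Let $\pi\colon\stY\to Y$ be a good moduli space and let $\stZ$ be an algebraic
stack with quasi-separated diagonal. Then $\Hom(Y,\stZ)\to\Hom(\stY,\stZ)$ is
fully faithful. Its essential image consists of the morphisms $h$ such that
$G_y\to G_{h(y)}$ is trivial for every special geometric point $y$.

In particular, let $H\to Y$ be a flat quasi-separated group algebraic space,
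locally of finite presentation. Then an $H$-torsor on $\stY$ descends to $Y$ if
and only if the stabilizers of the special points act trivially on its fibers.
\end{corollaryalpha}

For tame stacks, and then without the separation assumptions on $\stZ$ and $H$,
this is \cite[Cors.~C and D]{Ryd20}. A factorization criterion in terms of
inertia, under further hypotheses on $\pi$, is given in
\cite[Thm.~7.22]{AHR25}; see also~\cite{Lan26}.

\subsection*{Necessity of conditions}
We work over $\mathbb{C}$, put $\Theta=[\AA^1/\Gm]$, and let $\mu_2$ act on the
dual numbers by $\epsilon\mapsto-\epsilon$. The conditions in
Theorem~\ref{T:MAIN} are independent.
\begin{enumerate}[(1)]
\item Let $H\subset(\ZZ/2\ZZ)_\Theta$ be the complement of the non-trivial
element above the origin. Then $B_\Theta H\to\Theta$ violates only (i). The
introduction of~\cite{Ryd20} has a similar example in which the source has a
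good moduli space. By Theorem~\ref{T:POINTWISE}, all such examples are \'etale
gerbes over strong morphisms.
\item The open point of $\Theta$, and two copies of $\Theta$ glued along the
open point, give morphisms to $\Theta$ that violate only (ii).
\item Each of $\Spec\mathbb{C}\to B\mu_2$,
$[\Spec\mathbb{C}[\epsilon]/\mu_2]\to B\mu_2$ and $B\Gm\to\Theta$ satisfies (i)
and (ii) and violates exactly one of the three requirements in (iii).
\end{enumerate}

Finite presentation cannot be weakened to finite type. The maximal ideal $\fn$
of $R=\mathbb{C}[s^{1/2^\infty}]/(s)$ satisfies $\fn=\fn^2\neq0$. The closed
immersion into $[\Spec R[\epsilon]/\mu_2]$ defined by $\fn\epsilon$ therefore
satisfies (i)--(iii). It is not strong, since both stacks have good moduli
space $\Spec R$. Nor can good moduli spaces be replaced with adequate ones, by
the example of \cite[\S4.5]{RRZ18} recalled in~\cite{Ryd20}. Finally,
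$\AA^1/\ZZ\to\Spec\mathbb{C}$ is strong and violates (ii), so
quasi-separatedness is needed in Theorem~\ref{T:MAIN}. We do not know whether
it is needed in Theorem~\ref{T:STRUCTURE} and the corollaries.

\subsection*{Overview}
Section~\ref{S:gms} collects facts on good moduli spaces. In
Section~\ref{S:charts} we show that an infinitesimally strong morphism is
locally strong as soon as its source has enough functions, and we deduce
Theorem~\ref{T:POINTWISE}.

The main difficulty is to find these functions when no moduli space is given.
The local structure theorems of \cite{AHR20,AHR25,AHHR24} would provide them
for stacks with affine stabilizers, but they fail in general. Instead, we prove
an algebraization theorem for formal substacks in Section~\ref{S:formal}, and
we apply it to the graph of a system of formal functions in
Section~\ref{S:functions}. Theorems~\ref{T:MAIN} and~\ref{T:STRUCTURE} are
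proved in Section~\ref{S:proof} and the corollaries in
Section~\ref{S:applications}.

\section{Good moduli spaces}\label{S:gms}

In this section we fix our conventions and treat \'etale morphisms.

\subsection{Basic properties}
Algebraic stacks are as in~\cite{SP}, and representable means representable by
algebraic spaces. Geometric points have values in algebraically closed fields.
We use the limit results of \cite[App.~B]{Ryd15} freely.

A group scheme $G$ of finite type over a field is \emph{linearly reductive} if
taking invariants is exact. We do not require $G$ to be affine. For such a
group, extensions of trivial representations are trivial. Moreover, $H^1$
vanishes for quasi-coherent sheaves on $BG$, and hence on every nilpotent
thickening of $BG$.

A good moduli space is a quasi-compact and quasi-separated morphism
$\pi\colon\stY\to Y$ to an algebraic space such that $\pi_*\sO_\stY=\sO_Y$ and,
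\'etale-locally on $Y$, the functor $\pi_*$ is exact on quasi-coherent sheaves.
We need the following facts; see \cite[\S4]{Alp13}, \cite[Thm.~3.12]{AHR25} and
the summary in \cite[\S1]{Ryd20}.
\begin{enumerate}
\item[(G1)] Every base change $\stY_T\to T$ is a good moduli space, and $\pi_*$
commutes with base change.
\item[(G2)] The map $\pi$ is surjective and universally closed. A geometric
fiber $\stY_k$ has a unique closed point. It underlies a closed substack
$BG_y$, where $y$ is a special $k$-point and $G_y$ is linearly reductive.
Consequently, every open neighborhood of $y$ in $\stY$ contains the preimage of
an open neighborhood of $\pi(y)$.
\item[(G3)] Every morphism from $\stY$ to an algebraic space factors uniquely
through~$\pi$.
\end{enumerate}
A geometric point of $\stY_T$ is special exactly when its image in $\stY$ is.
If $\stX\to\stY$ is representable, then $G_y$ acts on the algebraic space
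$\stX_y$, and $x\in\stX_y(k)$ is fixed exactly when $G_x=G_y$.

\subsection{\'Etale morphisms}
Suppose that $Y$ is a henselian local scheme and let $\stY_0$ be the residual
gerbe of the closed point of $\stY$. Then $(\stY,\stY_0)$ is a henselian
pair~\cite[Thm.~3.6]{AHR25}. Equivalently, for every representable \'etale
morphism $\stE\to\stY$, each section over $\stY_0$ extends uniquely to $\stY$;
see \cite[Prop.~5.4]{HR23} or \cite[\S3.2]{Wed23}. We use this in the following
form.

\begin{lemma}\label{L:etale}
Let $\pi\colon\stY\to Y$ be a good moduli space and let $\stE\to\stY$ be
representable and \'etale. The functor
$\pi_*\stE\colon T\mapsto\Hom_\stY(\stY_T,\stE)$ is an algebraic space, \'etale
over $Y$. For a special geometric point $y\colon\Spec k\to\stY$, evaluation at
$y$ is a bijection from $(\pi_*\stE)(k)$ to the set $\stE_y(k)^{G_y}$ of fixed
points.
\end{lemma}
\begin{proof}
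Let $T$ be a $Y$-scheme, let $t$ be a geometric point of $T$, and let $y$ be the
special point above it. Since $\stE\to\stY$ is locally of finite presentation,
the stalk at $t$ of the restriction of $\pi_*\stE$ to the small \'etale site of
$T$ is the value of $\pi_*\stE$ on the strict henselization. By the henselian
property, this is $\stE_y(k)^{G_y}$. It follows that the restriction to the
small \'etale site of $T$ is the pull-back of the restriction to that of $Y$.
Thus $\pi_*\stE$ is represented by the espace \'etal\'e of the latter sheaf.
\end{proof}

\subsection{Cotangent complexes}

\begin{lemma}\label{L:cotangent}
Let $f'$ be a base change of a representable morphism $f$, and let $x'$ be a
geometric point of its source with image $x$. The $G_{x'}$-equivariant map
$H^i(f,x)\to H^i(f',x')$ is bijective for $i=0$ and surjective for $i=-1$. In
particular, a strong morphism is infinitesimally strong at every geometric
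point.
\end{lemma}
\begin{proof}
The cone of the base change map of cotangent complexes lies in degrees
$\le-2$, as in the proof of \cite[Lem.~3.2(ii)]{Ryd20}. For the last claim,
take $f$ to be a morphism of algebraic spaces.
\end{proof}

\section{Strong charts}\label{S:charts}

Throughout this section, $\stY\to Y$ is a good moduli space.

\begin{definition}
Let $f\colon\stX\to\stY$ be representable. A \emph{strong chart} is an \'etale
$\stY$-morphism $c\colon\stY_W\to\stX$, where $W$ is an affine scheme locally
of finite presentation over $Y$. It \emph{passes through} $x\in\stX_y(k)$ if
$x=c(y,w)$ for some $k$-point $w$ of $W$.
\end{definition}

A strong chart induces isomorphisms on stabilizers, because the composition
$G_y=G_{(y,w)}\to G_{c(y,w)}\hookrightarrow G_y$ is the identity. By
Lemma~\ref{L:cotangent}, $f$ is thus infinitesimally strong at every point
through which a strong chart passes.

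\begin{proposition}\label{P:chart}
Assume that $Y$ is affine. Let $f\colon\stX\to\stY$ be representable and
locally of finite presentation, let $y$ be a special geometric point and let
$x\in\stX_y(k)$ satisfy $G_x=G_y$. Let
$t_1,\dots,t_n\in\Gamma(\stX,\sO_\stX)$ be functions whose differentials form a
basis of $x^*\Omega_f$. Assume that $G_x$ acts trivially on $H^{-1}(f,x)$ or
that $f$ is flat.

Then there are an affine scheme $V$, \'etale over $\AA^n_Y$, a finitely
presented closed subscheme $W\subseteq V$ and an open immersion
$\stY_W\to\stX\times_{\AA^n_Y}V$ over $\stY_V$ such that $\stY_W\to\stX$ is a
strong chart through $x$. If $f$ is smooth, then we can take $W=V$.
\end{proposition}
\begin{proof}
The morphism $u=(f,t)\colon\stX\to\AA^n_\stY$ is unramified on an open
neighborhood $\stU$ of $x$. By \cite[Thm.~1.2]{Ryd11}, a representable
unramified morphism is a closed immersion followed by a representable \'etale
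morphism. Write $\stU\hookrightarrow\stE\to\AA^n_\stY$ for this factorization.
Apply Lemma~\ref{L:etale} to the good moduli space $\AA^n_\stY\to\AA^n_Y$ and
the fixed point $x$ of $\stE$. We obtain an affine \'etale neighborhood $(V,v)$
of the image of $x$ in $\AA^n_Y$ and a section
$\stY_V\to\stE\times_{\AA^n_Y}V$ taking $(y,v)$ to $(x,v)$. This section is an
open immersion. The preimage $\stX'$ of $\stU\times_{\AA^n_Y}V$ is therefore
closed in $\stY_V$ and open in $\stX\times_{\AA^n_Y}V$. We identify $x$ with
the point $(y,v)$ of $\stX'$.

The ideal $\sI$ of $\stX'$ in $\stY_V$ is of finite type, since $u$ is locally
of finite presentation. As the $dt_i$ form a basis, the transitivity triangle
gives
\[
x^*\sI=H^{-1}(u,x)\cong H^{-1}(f,x).
\]
We claim that this representation is trivial. Only the flat case needs an
argument. There, the pull-back of $\sI$ to the fiber $(\stY_V)_y=V_k$ is a
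subsheaf of $\sO_{V_k}$, on which $G_y$ acts trivially, and $x^*\sI$ is a
quotient of this pull-back.

We conclude as in \cite[Cor.~1.4]{Ryd20}. By (G1) and exactness, the map
$\Gamma(\stY_V,\sI)\otimes_{\sO(V)}k\to(x^*\sI)^{G_x}=x^*\sI$ is surjective.
Choose $g_1,\dots,g_m\in\Gamma(\stY_V,\sI)\subseteq\sO(V)$ that map to a basis
of $x^*\sI$. By Nakayama's lemma and (G2), they generate $\sI$ after shrinking
$V$. Then $\stX'=\stY_W$, where $W$ is defined by the $g_j$. If $f$ is smooth,
then $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:POINTWISE}]
An \'etale gerbe is a universal homeomorphism, is surjective on stabilizers and
has zero cotangent complex. Hence (b) implies (a) by Lemma~\ref{L:cotangent}. A
representable gerbe is an isomorphism, so the last claim of the theorem follows
from the equivalence.

Assume (a) and put $y=f(x)$ and $G=G_x=G_y$. The question is \'etale-local on
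$X$ and $Y$, so we take both to be affine.

Suppose first that $f$ is locally of finite presentation. The diagonal of $f$
is unramified near $x$, so by (G2) we may shrink $X$ and assume that $f$ is
relatively Deligne--Mumford. We have closed immersions
\[
BG_x\hookrightarrow\stX\times_\stY BG_y\hookrightarrow\stX\times_Y\Spec k .
\]
The first is a section of the projection to $BG_y$, so its conormal sheaf is
the trivial representation $x^*\Omega_f$. The ring of functions on its first
infinitesimal neighborhood is thus $k\oplus x^*\Omega_f$. By (G1) and
exactness, this ring is a quotient of $\sO(X)\otimes_{\sO(Y)}k$. We can
therefore find $t_1,\dots,t_n\in\sO(X)$ whose differentials form a basis of
$x^*\Omega_f$.

After shrinking $X$, the morphism $(f,t)\colon\stX\to\AA^n_\stY$ is unramified,
so its diagonal is \'etale. Its relative inertia, which is also that of $f$, is
then \'etale over $\stX$. Applying \cite[Tag 06QJ]{SP} smooth-locally on
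$\stY$, we factor $f$ as an \'etale gerbe $q\colon\stX\to\overline{\stX}$
followed by a representable morphism $\overline{f}$, locally of finite
presentation. The map $\pi_X$ factors through $q$, and $\overline{f}$ is
infinitesimally strong at $q(x)$.

Apply Proposition~\ref{P:chart} to $\overline{f}$ and put
$X'=X\times_{\AA^n_Y}V$, which is \'etale over $X$. Then $\stY_W$ is an open
substack of $\overline{\stX}\times_X X'$ containing a lift of $q(x)$. Since $q$
is a universal homeomorphism, (G2) gives an open $X''\subseteq X'$ such that
$\overline{\stX}\times_X X''$ contains this lift and is contained in $\stY_W$.
By (G3), the map $\stY_W\to X'$ factors through $W$. If $W''\subseteq W$ is the
preimage of $X''$, then $\overline{\stX}\times_X X''=\stY_{W''}$. Both $W''$
and $X''$ are now universal for maps from $\stX\times_X X''$ to algebraic
spaces. Thus $W''=X''$, and $\rho$ coincides with $q$ over $X''$. This
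proves~(b).

Suppose instead that $\pi_X$ is of finite presentation and $\pi_Y$ is of finite
type. Then $\rho$ is locally of finite presentation. The transitivity triangle
shows that $H^0(\rho,x)$ is a quotient of $H^0(f,x)$ and gives an exact
sequence
\[
H^{-1}(f,x)\to H^{-1}(\rho,x)\to\Omega_{X/Y}\otimes k
\]
whose outer terms are trivial representations. As $G$ is linearly reductive,
$\rho$ satisfies (a). The first case, applied to $\rho$, gives (b).
\end{proof}

\section{Formal substacks}\label{S:formal}

In this section, $A$ is a complete noetherian local ring with maximal ideal
$\fm_A$ and algebraically closed residue field $k$, and $\stX$ is an algebraic
stack of finite presentation over $A$. We fix a closed substack $\stX_0=BG$ of
$\stX\otimes_A k$, where $G$ is a linearly reductive group over $k$. Let
$\fm\subseteq\sO_\stX$ be its ideal and let $\stX_n$ be the substack defined by
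$\fm^{n+1}$.

\subsection{Small ideals}
A \emph{neighborhood} is a representable \'etale morphism $\stX'\to\stX$ of
finite presentation that is an isomorphism over $\stX_0$. A \emph{formal sheaf}
is a compatible system of coherent sheaves on the $\stX_n$. Formal sheaves form
an abelian category, which does not change when we pass to a neighborhood, and
completion $\sF\mapsto\hF$ is exact. For a coherent sheaf $\sF$ on $\stX$, we
call a formal subsheaf of $\hF$ \emph{algebraic} if it is the completion of a
coherent subsheaf of $\sF|_{\stX'}$ for some neighborhood $\stX'$.

For a formal ideal $\sJ\subseteq\hO$, put $\overline{\sO}=\hO/(\sJ+\fm_A\hO)$
and
\[
B(\sJ)=\bigoplus_{n\ge0}\fm^n\overline{\sO}/\fm^{n+1}\overline{\sO}.
\]
This is a finitely generated $k$-algebra with an action of $G$. The action
factors through the affine linearly reductive quotient
$\overline{G}=\Spec\Gamma(G,\sO_G)$ of $G$, see \cite[III.3.8]{DG70}. Hence
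$B(\sJ)^G$ is finitely generated. We say that $\sJ$ is \emph{small} if
$B(\sJ)^G$ has finite dimension over $k$.

\begin{theorem}\label{T:algebraization}
Every small formal ideal is algebraic.
\end{theorem}

We first compare each branch of the formal substack with its Zariski closure,
which is a classical way of proving algebraicity (compare \cite[\S6]{Har68}).
Nilpotents are treated afterwards.

\begin{lemma}\label{L:small}
If $\sJ$ is small and $\sJ^N\subseteq\sJ'$ for some $N\geq 1$, then $\sJ'$ is
small.
\end{lemma}
\begin{proof}
The surjection $B(\sJ^N)\to B(\sJ)$ has nilpotent kernel. The finitely
generated algebra $B(\sJ^N)^G$ is thus finite-dimensional modulo a nilpotent
ideal, hence finite-dimensional. It surjects onto $B(\sJ')^G$.
\end{proof}

\subsection{Stalks}
A \emph{pointed presentation} $(U,u)$ is a smooth morphism $U\to\stX$ from an
algebraic space of finite presentation over $A$, together with a $k$-point $u$
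above $\stX_0$. We write $\sO^h_u\subseteq\hO_u$ for the henselian and complete
local rings at $u$. A formal sheaf $\sK$ has a \emph{stalk} $\sK_u$, which is a
finite $\hO_u$-module. The functor $\sK\mapsto\sK_u$ is exact, and it is
faithful because $\stX_0$ has only one point.

A smooth $\stX$-morphism $(U',u')\to(U,u)$ makes $\hO_{u'}$ a power series ring
over $\hO_u$. Any two pointed presentations receive such morphisms from a
third, namely their fiber product. A family of submodules
$K_u\subseteq\hF_u$, one for each pointed presentation, is \emph{compatible} if
$K_{u'}=K_u\hO_{u'}$ for all such morphisms. The stalks of a formal subsheaf
are compatible, and so are the radicals of the stalks of a formal ideal. By
faithful flatness, a compatible family is determined by any one of its members.

\begin{lemma}\label{L:stalks}
Let $K_u\subseteq\hF_u$ be a compatible family. Suppose that, for one pointed
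presentation, $K_u$ is generated by elements of $\sF\otimes\sO^h_u$. Then the
$K_u$ are the stalks of an algebraic formal subsheaf of $\hF$.
\end{lemma}
\begin{proof}
After replacing $U$ with an \'etale neighborhood of $u$, there is a coherent
subsheaf $\sN\subseteq\sF|_U$ whose completion at $u$ is $K_u$. Let
$R=U\times_\stX U$, with projections $p_1$ and $p_2$. Let $R'\subseteq R$ be
the open set on which the subsheaves $p_1^*\sN$ and $p_2^*\sN$ of $\sF|_R$
agree. It is stable under inversion. It is stable under composition because the
three projections $U\times_\stX U\times_\stX U\to R$ are flat. For every
$k$-point $g$ of the stabilizer $G\subseteq R$ of $u$, the pair $(R,g)$ is a
pointed presentation, and compatibility shows that $g\in R'$. Hence
$G\subseteq R'$.

Shrink $U$ so that $R'$ contains the identity section. Then $R'$ is an open
subgroupoid, so $\stX'=[U/R']\to\stX$ is representable, \'etale and of finite
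presentation. The image of $u$ in $\stX'$ has stabilizer $G$. It therefore lies
in a connected component of $\stX'\times_\stX\stX_0$ that maps isomorphically
to $\stX_0$. Removing the other components, we obtain a neighborhood. The sheaf
$\sN$ descends to it and has the required stalks.
\end{proof}

Algebraicity can thus be tested on one stalk. In particular, if $\sF$ is a
sheaf on a closed substack containing $\stX_0$, it does not matter whether we
test algebraicity on that substack or on $\stX$.

\subsection{Generic flatness}
In this subsection, we fix a small formal ideal $\sJ\neq\hO$ and a pointed
presentation $(U,u)$, and we put $Z=\Spec(\hO_u/\sJ_u)$.

We use the effectivity theorem \cite[Thm.~1.10]{AHR25} in the following form.
Let $\stW_0\hookrightarrow\stW_1\hookrightarrow\cdots$ be an adic sequence of
noetherian stacks with $\stW_0=BH$, where $H$ is affine and linearly reductive.
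Then the $\stW_n$ are the infinitesimal neighborhoods of $\stW_0$ in a
noetherian, cohomologically affine stack $\stW=[\Spec C/\mathrm{GL}_N]$ with
$\Coh(\stW)=\varprojlim\Coh(\stW_n)$. The construction of $\stW$ below follows
the method of~\cite{AHR25}. In our situation, however, there need not be a
morphism $\stW\to\stX$.

\begin{lemma}\label{L:model}
There are an algebraic stack $\stW$ of finite type over $A$, a noetherian
scheme $T$ with faithfully flat $A$-morphisms $T\to Z$ and $b\colon T\to\stW$,
and a tensor functor $\Phi\colon\Coh(\stX)\to\Coh(\stW)$ such that
$b^*\Phi\cong a^*$, where $a$ is the composition $T\to Z\to\stX$.
\end{lemma}
\begin{proof}
Put $B=B(\sJ)$. We first find a smooth affine linearly reductive subgroup
$H\subseteq G$ with $\dim_k B^H<\infty$. By Chevalley's theorem,
$G^0_{\mathrm{red}}$ is an extension of an abelian variety by a smooth
connected affine group $L$. Since $\overline{G}$ is affine, $L$ surjects onto
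$\overline{H}:=\overline{G}{}^0_{\mathrm{red}}$. In characteristic zero,
$\overline{H}$ is reductive and we let $H$ be a Levi subgroup of $L$. In
positive characteristic, $\overline{H}$ is a torus by Nagata's theorem and we
let $H$ be a maximal torus of $L$. In both cases $H$ surjects onto
$\overline{H}$. As $\overline{G}/\overline{H}$ is a finite scheme,
\[
B^H=\bigl(B\otimes_k k[\overline{G}/\overline{H}]\bigr)^{\overline{G}}
\]
is a finite $B^G$-module, hence of finite dimension.

Let $\stZ_n\subseteq\stX_n$ be defined by $\sJ$, so that $\stZ_0=BG$. The
morphism $\stW_0:=BH\to\stZ_0$ is flat and representable, and its fiber $G/H$
is a local complete intersection. Thus $\Ext^2(\LL_{\stW_0/\stZ_0},-)$ vanishes
on quasi-coherent sheaves on $BH$. These groups contain the obstructions to
flat deformations~\cite[Thm.~1.4]{Ols06}. We therefore obtain flat
representable morphisms $\stW_n\to\stZ_n$, each restricting to the previous
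one. Let $\stW$ be given by the effectivity theorem, and let $\Phi(\sF)$ be the
coherent sheaf on $\stW$ that corresponds to the pull-backs of $\sF$ to the
$\stW_n$.

By flatness, the associated graded algebra of $\sO_{\stW_n}\otimes_A k$ is a
truncation of $B$. Hence $\Gamma(\stW_n,\sO)\otimes_A k$ has dimension at most
$\dim_k B^H$. The $A$-modules $\Gamma(\stW_n,\sO)$ have finite length and the
transition maps are surjective. As $A$ is complete, their limit
$\Gamma(\stW,\sO)$ is finite over $A$. A noetherian stack with affine diagonal
is of finite type over its good moduli space~\cite[Thm.~A.1]{AHR20}, so $\stW$
is of finite type over $A$.

The algebraic space $W_n=\stW_n\times_\stX U$ is smooth over $\stW_n$ and
faithfully flat over $\stZ_n\times_\stX U$. Choose a $k$-point $w$ of $W_0$
above $u$. Put $D=\varprojlim\hO_{W_n,w}$, a complete noetherian local ring,
and $T=\Spec D$. The maps $\Spec\hO_{W_n,w}\to\stW_n$ come from a morphism
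$b\colon T\to\stW$, since $\stW$ is the quotient of an affine scheme by
$\mathrm{GL}_N$. Both $b$ and the local morphism $T\to Z$ are flat by the local
criterion. Every non-empty closed substack of $\stW$ meets $\stW_0$, since its
structure sheaf has non-zero completion. Hence both morphisms are surjective.
Finally, the finite $D$-modules $b^*\Phi(\sF)$ and $a^*\sF$ are compatibly and
naturally isomorphic over each $\hO_{W_n,w}$, and so they are naturally
isomorphic.
\end{proof}

\begin{lemma}\label{L:generic}
If $\stX$ is integral, then $Z\to U$ is flat over some dense open substack of
$\stX$.
\end{lemma}
\begin{proof}
There is a dense open $\stX^\circ\subseteq\stX$ that is a gerbe over an
integral affine scheme $M$ of finite type over $A$ \cite[Tag 06RC]{SP}. We
write $Z^\circ$ and $T^\circ$ for its preimages, with $T$ as in
Lemma~\ref{L:model}. Let $\sI$ be a coherent ideal defining the complement of
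$\stX^\circ$. Let $\stW^\circ\subseteq\stW$ be the open substack on which
$\Phi(\sI)\to\sO_\stW$ is surjective. Then $b^{-1}(\stW^\circ)=T^\circ$. By
faithful flatness, each $\Phi(\sI^n)\to\sO_\stW$ is an isomorphism over
$\stW^\circ$.

Let $g\in\sO(M)=\Gamma(\stX^\circ,\sO)$. For large $n$, multiplication by $g$
is a homomorphism $\sI^n\to\sO_\stX$. Applying $\Phi$, we obtain a function on
$\stW^\circ$ whose pull-back to $T^\circ$ is $a^*g$. Since
$\Gamma(\stW^\circ,\sO)\to\Gamma(T^\circ,\sO)$ is injective, $T^\circ\to M$
factors through an $A$-morphism $\stW^\circ\to M$. This morphism is of finite
type, so it is flat after shrinking $M$. Then $T^\circ\to M$ is flat, and hence
so is $Z^\circ\to M$. The diagonal of a gerbe is flat, so the composition
$Z^\circ\to Z^\circ\times_M\stX^\circ\to\stX^\circ$ is flat as well.

Let $r$ be the identity of $u$ in $R=U\times_\stX U$ and put
$Z_R=\Spec(\hO_r/\sJ_r)$. Through the first projection, $Z_R$ is the spectrum
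of a complete local ring of $Z\times_\stX U$. The composition
$Z_R\to Z\times_\stX U\to U$ with the second projection is therefore flat over
$\stX^\circ$. This composition also factors as $Z_R\to Z\to U$, where
$Z_R\to Z$ is induced by the second projection of $R$ and is faithfully flat.
Thus $Z^\circ\to U$ is flat.
\end{proof}

\subsection{Algebraization}

\begin{proposition}\label{P:radical}
If $\sJ$ is small, then the radicals of the $\sJ_u$ are the stalks of an
algebraic formal ideal $\sqrt{\sJ}$.
\end{proposition}
\begin{proof}
Fix a pointed presentation with $U$ affine, and let $\fp\subseteq\hO_u$ be a
prime that is minimal over $\sJ_u$. By Lemma~\ref{L:stalks} and the flatness of
$\sO^h_u\to\hO_u$, it is enough to prove that every such $\fp$ is extended from
$\sO^h_u$.

We make two reductions. First, we replace $A$ with $A[[t]]$ and $\fp$ with
$\fp[[t]]$. This does not change $B(\sJ)$, and we recover the original claim by
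setting $t=0$. We may thus assume that there is an element $t\in\fm_A$ that is
not in $\fp$. Second, we replace $\stX$ with the reduced closure of the image of
$\fp$, and $\sJ$ with its restriction, which is small by Lemma~\ref{L:small}.
Now $\stX$ is integral and $\fp$ maps to its generic point.

We claim that $\fp$ is a minimal prime of $\hO_u$. This suffices, because an
excellent henselian local domain has integral completion
\cite[18.9.2]{EGA4}, so that the minimal primes of $\hO_u$ are extended from
$\sO^h_u$.

Let $\stX^\circ$ be a dense open substack as in Lemma~\ref{L:generic}. The
points of $V(\fp)$ that lie above $\stX^\circ$ and do not contain $t$ form a
non-empty open subset of the punctured spectrum of $\hO_u/\fp$. This subset
contains a prime $\fq$ such that $E=\hO_u/\fq$ has dimension one. Then $E/tE$
has finite length and residue field $k$, so $E$ is finite over $A$. Put
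$\fq_0=\fq\cap\sO_{U,u}$. The subring $\sO_{U,u}/\fq_0$ of $E$ is also finite
over $A$, hence complete. It therefore equals $\hO_u/\fq_0\hO_u$, which
surjects onto $E$. It follows that $\fq=\fq_0\hO_u$ and that $\fq_0$ and $\fq$
have the same residue field. In the sequence of local homomorphisms
\[
(\sO_{U,u})_{\fq_0}\to(\hO_u)_\fq\to(\hO_u/\sJ_u)_\fq ,
\]
the first map, being flat, is thus bijective on completions. The composition is
flat by Lemma~\ref{L:generic}, hence injective on completions. We conclude that
$(\sJ_u)_\fq=0$. Since $\fp\subseteq\fq$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:algebraization}]
Let $\sJ\neq\hO$ be small. After passing to a neighborhood, $\sqrt{\sJ}$ is the
completion of a coherent ideal $\sI$. For large $N$ we have
$\sJ^N\subseteq\widehat{\sI}^N\subseteq\sJ$. Replacing $\stX$ with $V(\sI^N)$
and using Lemma~\ref{L:small}, we may assume that every formal ideal on $\stX$
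is small. Under this assumption we prove, more generally, that every formal
subsheaf $\sK\subseteq\hF$ of a coherent sheaf is algebraic.

Formal subsheaves satisfy the ascending chain condition, so $\sK$ contains a
maximal algebraic subsheaf. After passing to a neighborhood and dividing by
this subsheaf, we may assume that $\sK$ contains no non-zero algebraic
subsheaf. Suppose that $\sK\neq0$. By Proposition~\ref{P:radical}, we may
assume that the radical of its annihilator is the completion of a coherent
ideal $\sI'$. Replace $\stX$ with $V(\sI')$, and $\sF$ and $\sK$ with their
subsheaves annihilated by $\sI'$. Now $\hO_u$ is reduced and $\sK_u$ is
non-zero at every minimal prime.

For each pointed presentation, put
\[
N_u=\bigl\{m\in\hF_u : m\text{ is nilpotent in }\Sym(\hF_u/\sK_u)\bigr\}.
\]
This module contains $\sK_u$. The two agree at the minimal primes of $\hO_u$,
where the symmetric algebra is a polynomial ring over a field. We claim that
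the $N_u$ are the stalks of an algebraic subsheaf.

Consider $\stV=[\Spec_\stX(\Sym\sF)/\Gm]$, with the closed substack
$B(G\times\Gm)$ given by the zero section over $\stX_0$. Taking
$\Gm$-invariants in the algebra $B(0)$ of $\stV$ gives the algebra $B(0)$ of
$\stX$. Hence every formal ideal on $\stV$ is small, and in particular so is
the ideal $\sJ'$ generated by $\sK$. A pointed presentation $(U,u)$ of $\stX$
gives the pointed presentation $(V,v)$ of $\stV$ with
$V=\Spec_U(\Sym\sF|_U)$ and $v$ the zero above $u$. We have
\[
\hO_v=\prod_{d\ge0}\Sym^d\hF_u,\qquad
\hO_v/\sJ'_v=\prod_{d\ge0}\Sym^d(\hF_u/\sK_u).
\]
The lowest term of a nilpotent element in the second ring is nilpotent, and
$\hO_u$ is reduced. The image of $\sqrt{\sJ'_v}$ under the projection
$\hO_v\to\hO_u\oplus\hF_u$ is therefore $0\oplus N_u$. This shows that the
$N_u$ are compatible. The same projection maps $\sO^h_v$ to
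$\sO^h_u\oplus(\sF\otimes\sO^h_u)$. By Proposition~\ref{P:radical} for $\stV$,
the module $N_u$ is thus generated by elements of $\sF\otimes\sO^h_u$.
Lemma~\ref{L:stalks} now gives an algebraic subsheaf $\sN\supseteq\sK$ with
stalks $N_u$, as claimed.

Let $\sI''$ be the radical of the annihilator of $\sN/\sK$. It is algebraic by
Proposition~\ref{P:radical}, and its stalk is not contained in any minimal
prime of $\hO_u$. For large $n$, the sheaf $(\sI'')^n\sN$ is then a non-zero
algebraic subsheaf of $\sK$. This is a contradiction.
\end{proof}

\section{Functions on \'etale neighborhoods}\label{S:functions}

We now construct the functions that are needed in Proposition~\ref{P:chart}.

\begin{proposition}\label{P:functions}
Let $f\colon\stX\to\stY$ be a representable morphism of finite presentation
between quasi-compact and quasi-separated algebraic stacks. Let
$x\colon\Spec k\to\stX$ be a geometric point with image $y$. Assume that
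$G:=G_x=G_y$ is linearly reductive and acts trivially on $x^*\Omega_f$. Then
there are a representable \'etale morphism $\stX'\to\stX$, a lift $x'$ of $x$
with $G_{x'}=G$, and functions on $\stX'$ whose differentials at $x'$ span
$x^*\Omega_f$.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to finite type.} By \cite[Thm.~A and Cor.~C]{Ryd23},
$\stY$ is the limit of stacks $\stY_\lambda$ of finite presentation over $\ZZ$,
with affine transition maps. For large $\lambda$, the morphism $f$ is the base
change of a representable, finitely presented morphism to $\stY_\lambda$. The
stabilizers of the images of $y$ form a decreasing family of closed subgroups
with intersection $G$, so they equal $G$ for large $\lambda$. The fiber
$\stX_y$ and its $G$-action are then the same at level $\lambda$, and a
solution there pulls back to a solution for $f$. We may thus assume that $\stY$
is of finite presentation over $\ZZ$.

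\emph{Step 2: the formal graph.} Let $\Lambda$ be $k$ in characteristic zero,
and the ring of Witt vectors of $k$ otherwise. The rational points $x$ and $y$
define immersions of $BG$ into $\stX_\Lambda=\stX\otimes_\ZZ\Lambda$ and
$\stY_\Lambda$. Choose an open substack $\stU\subseteq\stX_\Lambda$ in which
$BG$ is closed, with ideal $\fm$. The morphism $[\stX_y/G]\to\stX_\Lambda$ is
an immersion, so we have a surjection $\fm/\fm^2\to x^*\Omega_f$. It remains
surjective on $(\fm/\fm^2)^G$.

Choose homogeneous generators of positive degree for the $k$-algebra
$(\bigoplus_n\fm^n/\fm^{n+1})^G$. Global sections are exact on the thickenings
of $BG$, so these generators are the initial forms of formal functions
\[
\varphi_1,\dots,\varphi_r\in\varprojlim_n\Gamma(\stU,\sO/\fm^{n}).
\]
The images of the $\varphi_i$ span $x^*\Omega_f$. Put
$A=\Lambda[[t_1,\dots,t_r]]$ and consider the formal ideal
$\sJ=(t_1-\varphi_1,\dots,t_r-\varphi_r)$ on $\stU_A=\stU\otimes_\Lambda A$
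along $BG$. The algebra $B(\sJ)$ is a quotient of $\bigoplus_n\fm^n/\fm^{n+1}$
in which the chosen generators vanish. Hence $B(\sJ)^G=k$ and $\sJ$ is small.
By Theorem~\ref{T:algebraization}, there are a neighborhood $\stE\to\stU_A$ and
a closed substack $\stZ\subseteq\stE$ whose ideal has completion $\sJ$. After
shrinking $\stE$, this ideal is generated by $r$ elements on some smooth affine
cover of $\stE$.

\emph{Step 3: approximation.} The stacks $\stZ\subseteq\stE$, the cover and the
$r$ generators are data of finite presentation over $\stU_A$. The ring $A$ is
the completion of the excellent ring $\Lambda[t_1,\dots,t_r]$ at the origin of
the closed fiber. By Artin approximation \cite[Tag 07QY]{SP}, there are an
\'etale neighborhood $P\to\AA^r_\Lambda$ of that point and data
\[
\stZ'\subseteq\stE'\to\stU\times_\Lambda P
\]
of the same kind that agree with the given data over $A/\fm_A^2$. In
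particular, $\stZ'$ contains $BG$, and on the first infinitesimal neighborhood
of $BG$ in $\stE'$ it is defined by the $t_i-\varphi_i$.

The morphism $\stE'\to\stU$ is representable and smooth of relative dimension
$r$. Its fiber over $x$ has \'etale coordinates $t_1,\dots,t_r$, and the
$\varphi_i$ vanish on it. The ideal of $\stZ'$ thus generates the maximal ideal
of the marked point in this fiber. Since the ideal is locally generated by $r$
elements, the Jacobian criterion shows that $\stZ'\to\stU$ is \'etale at the
marked point. On the first infinitesimal neighborhood of $BG$ in $\stZ'$ we
have $t_i=\varphi_i$. After shrinking $\stZ'$, the morphism
$\stZ'\to\stX_\Lambda$ is therefore \'etale and the $dt_i$ generate
$\Omega_{\stZ'/\stY_\Lambda}$.

\emph{Step 4: return to $\ZZ$.} The homomorphism $\ZZ\to\Lambda$ is regular, so
$\Lambda$ is a filtered colimit of smooth $\ZZ$-algebras
\cite[Tag 07GC]{SP}. Hence $\stZ'$ and the $t_i$ come from a representable
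\'etale morphism $\stZ''\to\stX\times S$, with $S$ smooth and affine over
$\ZZ$, and functions whose differentials generate
$\Omega_{\stZ''/\stY\times S}$.

The fiber of $\stZ''$ over $x$ is an \'etale algebraic space over $S_k$ with an
action of $G$ over $S_k$. The action factors through the finite group
$\pi_0(G)$, so the fixed locus is open. It is non-empty by Step~3. Its image in
$S_k$ is open and therefore contains a $k$-point that is algebraic over the
prime field. As $S$ is smooth, this point factors through a morphism $S'\to S$
with $S'$ \'etale over $\ZZ$. We take $\stX'=\stZ''\times_S S'$.
\end{proof}

\begin{corollary}\label{C:charts}
Let $\stY\to Y$ be a good moduli space and let $f\colon\stX\to\stY$ be
representable, quasi-separated and locally of finite presentation. If $f$ is
infinitesimally strong at a geometric point $x$ above a special point, then
there is a strong chart $\stY_W\to\stX$ through $x$. If $f$ is flat, the
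condition on $H^{-1}(f,x)$ is not needed. If $f$ is smooth, we can take $W$
smooth over $Y$.
\end{corollary}
\begin{proof}
We may assume that $Y$ is affine and $\stX$ is quasi-compact. Choose $\stX'$ as
in Proposition~\ref{P:functions}, select functions whose differentials form a
basis of $x^*\Omega_f$, and apply Proposition~\ref{P:chart} to $\stX'\to\stY$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

It remains to glue the strong charts. We do this by interpreting them as an
atlas for a functor of sections.

\begin{proof}[Proof of Theorem~\ref{T:STRUCTURE}]
For a $Y$-scheme $T$, let $X^\circ(T)$ be the set of $\stY$-morphisms
$s\colon\stY_T\to\stX$ such that $f$ is infinitesimally strong at the image of
every special geometric point of $\stY_T$. This is an fppf sheaf. Every strong
chart $c\colon\stY_W\to\stX$ defines a morphism $W\to X^\circ$.

Let $s\in X^\circ(T)$ and put $\stE=\stY_T\times_{s,\stX,c}\stY_W$, which is
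representable and \'etale over $\stY_T$. For a $T$-scheme $T'$, (G3) gives
$\Hom_\stY(\stY_{T'},\stY_W)=\Hom_Y(T',W)$. Therefore $W\times_{X^\circ}T$ is
the functor of sections of $\stE$. By Lemma~\ref{L:etale}, it is an algebraic
space \'etale over $T$.

Let $t$ be a geometric point of $T$ and let $y$ be the special point above it.
By Corollary~\ref{C:charts}, we can choose $c$ passing through $s(y)$. Then
$\stE_y$ is non-empty. All of its points are fixed by $G_y$, because $c$, and
hence $\stE\to\stY_T$, induces isomorphisms on stabilizers. By
Lemma~\ref{L:etale}, the point $t$ lies in the image of $W\times_{X^\circ}T$.

The strong charts thus form an \'etale covering of $X^\circ$ that is
representable by algebraic spaces. It follows that $X^\circ$ is an algebraic
space \cite[Tag 04S6]{SP}, locally of finite presentation over $Y$. Let
$e\colon\stY_{X^\circ}\to\stX$ be the universal morphism. It is \'etale and
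induces isomorphisms on stabilizers, since this holds for the strong charts.

Let $y\colon\Spec k\to\stY$ be special. By Corollary~\ref{C:charts}, the map
$s\mapsto s(y)$ sends $X^\circ(k)$ onto the set of points of $\stX_y(k)$ where
$f$ is infinitesimally strong. To prove injectivity, fix $s\in X^\circ(k)$ and
let $\stE\to\stY_k$ be the pull-back of $e$ along $s$. By (G3), a section of
$\stE$ is a point of $X^\circ(k)$ whose associated morphism $\stY_k\to\stX$ is
$s$. So $\stE$ has exactly one section. On the other hand,
\[
\stE_y(k)=\{s'\in X^\circ(k):s'(y)=s(y)\},
\]
and all these points are fixed by $G_y$. By Lemma~\ref{L:etale}, this set
is~$\{s\}$.

Finally, assume that $f$ is separated, and let $s,s'\in X^\circ(k)$ agree at
some $k$-point of $\stY_k$. Their equalizer is a non-empty closed substack of
$\stY_k$, so it contains the special point, and hence $s=s'$. The representable
\'etale morphism $e$ is thus injective on geometric fibers over $\stY$, and so
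it is an open immersion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
Suppose that $\stX=\stY_X$. Then (i) is clear and (iii) follows from
Lemma~\ref{L:cotangent}. For (ii), note that $X_k$ is a fiber of $f$, hence
quasi-separated, so its $k$-points are closed immersions. The closure of a
$k$-point $(y',z)$ of $\stX_k=\stY_k\times_k X_k$ is thus
$\overline{\{y'\}}\times\{z\}$. It contains exactly one point above the closed
point of $\stY_k$.

Conversely, assume (i)--(iii). We show that the morphism $e$ of
Theorem~\ref{T:STRUCTURE} is an isomorphism. Since $e$ is representable and
\'etale, it is enough to prove that
\[
X^\circ(k)\to\stX_{y'}(k),\qquad s\mapsto s(y'),
\]
is bijective for every geometric point $y'\colon\Spec k\to\stY$. Let $y$ be the
special point of $\stY_k$ and let $x'\in\stX_{y'}(k)$.

By (iii), the image of $e_k$ contains every point of $\stX_k$ above $y$. This
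image is open and, by (ii), it meets the closure of $x'$. Hence it contains
$x'$. As $e$ is \'etale, $x'$ lifts to a $k$-point, which proves surjectivity.

Suppose that $s(y')=s'(y')=x'$. Then $s(y)$ and $s'(y)$ both lie in the closure
of $x'$. By (ii), they define the same point of the closed substack
$[\stX_y/G_y]\subseteq\stX_k$. They are fixed by $G_y$, so they are equal in
$\stX_y(k)$. Thus $s=s'$ by Theorem~\ref{T:STRUCTURE}.

If $f$ is separated, then injectivity is part of Theorem~\ref{T:STRUCTURE}, so
uniqueness in (ii) is not needed. If $f$ is flat, then the other conditions in
(iii) already give a strong chart through every point above a special point, by
Corollary~\ref{C:charts}. Hence $f$ is infinitesimally strong at these points.
\end{proof}

\section{Descent}\label{S:applications}

\begin{proof}[Proof of Corollary~\ref{C:DESCENT}]
By (G3), the functor $X\mapsto\stY_X$ is fully faithful. Let
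$f\colon\stX\to\stY$ be representable, quasi-separated and locally of finite
presentation, with a descent datum $\theta\colon p_1^*\stX\to p_2^*\stX$ over
$\stY\times_Y\stY$. Let $y\colon\Spec k\to\stY$ be special. Restricting
$\theta$ along $(\mathrm{id},y)\colon\stY_k\to\stY\times_Y\stY$ gives
$\stX_k\cong\stY_k\times_k\stX_y$. This implies condition (ii) of
Theorem~\ref{T:MAIN}. It also shows that $G_y$ acts trivially on $\stX_y$,
which gives all of (iii) except the condition on $H^{-1}$.

Let $x\in\stX_y(k)$ and let $x'$ be the corresponding point of $p_1^*\stX$
above $(y,y)$. Its stabilizer is $G_y\times G_y$. By Lemma~\ref{L:cotangent},
the second factor acts trivially on $H^{-1}(p_1^*f,x')$. Using $\theta$, we see
that the first factor does too. The same lemma, applied to base change along
the diagonal, shows that $H^{-1}(f,x)$ is a quotient of this representation.
Hence (iii) holds, and $\stX=\stY_X$ with $X=X^\circ$ locally of finite
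presentation over $Y$. The diagonal of $X\to Y$ is quasi-compact, since this
can be checked after the surjective quasi-compact base change $\pi$.

The datum $\theta$ differs from the canonical one by an automorphism of
$(\stY\times_Y\stY)\times_Y X$ over $\stY\times_Y\stY$. Applying (G3) twice,
the first time smooth-locally on $\stY$, we see that this automorphism comes
from $X$. It is the identity because $\theta$ restricts to the identity on the
diagonal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:MAPS}]
We follow the argument for tame stacks in \cite[\S4]{Ryd20}, with
Corollary~\ref{C:charts} as the new input. For a $Y$-space $T$ and
$g_1,g_2\colon T\to\stZ$, the sheaf $\Isom(g_1,g_2)$ is an algebraic space over
$T$. By (G3), it has the same sections over $T$ and over $\stY_T$. This proves
full faithfulness, also after base change. The existence of a factorization is
therefore smooth-local on $Y$.

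The condition on stabilizers is clearly necessary. Conversely, suppose that $h$
satisfies it, and let $y$ be a special geometric point. Choose a smooth
presentation $V\to\stZ$ by a disjoint union of affine schemes. Then
$\stX=\stY\times_\stZ V\to\stY$ is representable, quasi-separated, smooth and
surjective. The group $G_y$ acts on $\stX_y$ through $G_{h(y)}$, hence
trivially. By Corollary~\ref{C:charts}, there is a strong chart
$\stY_W\to\stX$ such that $W\to Y$ is smooth and has $\pi(y)$ in its image. By
(G3), the composition $\stY_W\to\stX\to V$ factors through $W$, and hence so
does $h|_{\stY_W}$. For the statement on torsors, take $\stZ=B_YH$.
\end{proof}

\end{document}
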